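\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sch}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathfrak R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Lie}{Lie}

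\begin{document}

\title[Tensor product of a highest and a lowest weight module]{Tensor product of a highest and a lowest weight $\fsl(\infty)$-module and the double Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix a complex vector space $\VV$ with basis $\{u_j\mid j\in\Z\}$. The matrix units $e_{i,j}$ span the Lie algebra $\gl(\infty)$, and $\fsl(\infty)$ is its traceless part. For a finite set $J\subset\Z$ let $\VV_J$ be the span of the $u_j$ with $j\in J$, and put $\g_J=\gl(\VV_J)$. By a weight we mean any function $\xi:\Z\to\Z$. Let $L_J(\xi)$ be the simple finite-dimensional $\g_J$-module with extremal weight $\xi|_J$. Identifying the extremal vectors of weight $\xi|_J$ for all $J$, we get a simple module $L(\xi)=\varinjlim L_J(\xi)$. Adding a constant to $\xi$ does not change its restriction to $\fsl(\infty)$.

Let $\theta_a$ and $\omega_a$ be the characteristic functions of $\{a\}$ and $\{j\leq a\}$. Write $\Z^p_+$ for the set of non-increasing $p$-tuples of integers, and $\Par_p\subset\Z^p_+$ for the set of partitions with at most $p$ parts, ordered by inclusion. For $\lambda\in\Z^p_+$ put $\omega_\lambda=\omega_{\lambda_1}+\dots+\omega_{\lambda_p}$. The modules $L(\omega_\lambda)$ are the integrable highest weight modules of level $p$, and those of level one are the Fock modules. Serganova \cite{S} proved that the non-zero submodules of $L(\omega_{-1})\otimes L(-\omega_{t-1})$ form one infinite decreasing chain, and she identified its layers. We determine all submodules of
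$$\R_{\lambda,\mu}:=L(\omega_\lambda)\otimes L(-\omega_\mu),\qquad \lambda\in\Z^p_+,\quad \mu\in\Z^q_+,$$
for all $p,q,\lambda,\mu$. Twisting by the Chevalley involution, we may assume $p\geq q\geq1$.

The answer is given in terms of a module over a polynomial ring. Take vector spaces $Q,K,W$ of dimensions $q,\,p-q,\,q$ and set
$$P=Q\oplus K,\qquad G_0=GL(Q)\times GL(K)\times GL(W),\qquad Y=\Hom(W,Q),$$
$$A=\C[Y]=\Sym(Q^*\otimes W),\qquad V=\Sch_\lambda P\otimes(\Sch_\mu Q)^*.$$
Here $\Sch_\lambda P$ is the simple $GL(P)$-module with highest weight $\lambda$. Let $\rho$ denote the action of $GL(P)$ and of $\gl(P)$ on the first factor of $V$. We view $A\otimes V$ as the $G_0$-module of polynomial maps $f:Y\to V$. For $y\in\Hom(P,W)$ put
$$(\Delta_yf)(x)=\rho(xy)f(x),\qquad\text{where } xy\in\Hom(P,Q)\subset\gl(P).$$
Call a subspace of $A\otimes V$ \emph{admissible} if it is an $A$-submodule stable under $G_0$, under $\rho(\Hom(Q,K))$ and under all $\Delta_y$. The simple $G_0$-summands of $A\otimes V$ have the form
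$$\tau(\alpha,\nu,\beta)=\Sch_\alpha Q^*\otimes\Sch_\nu K\otimes\Sch_\beta W,\qquad \alpha\in\Z^q_+,\quad\nu\in\Z_+^{p-q},\quad\beta\in\Par_q.$$
Let $(A\otimes V)^+$ be the sum of those for which $\alpha$ is a partition. For such a triple set
\begin{equation}\label{simple}
S(\alpha,\nu,\beta)=L\Bigl(\omega_\nu+\sum_k\beta^T_k\theta_{i_k}-\sum_k\alpha^T_k\theta_{j_k}\Bigr),
\end{equation}
where $T$ denotes the conjugate partition and $i_k\ll0\ll j_k$ are any distinct integers.

\begin{theorem}\label{main}
Let $p\geq q\geq1$, $\lambda\in\Z^p_+$, $\mu\in\Z^q_+$ and $\R=\R_{\lambda,\mu}$.
\begin{enumerate}
\item There is an isomorphism $N\mapsto\R(N)$ from the lattice of admissible subspaces of $(A\otimes V)^+$ onto the lattice of all $\fsl(\infty)$-submodules of $\R$. If $N'\subset N$ and $N/N'\simeq\tau(\alpha,\nu,\beta)$, then $\R(N)/\R(N')\simeq S(\alpha,\nu,\beta)$.
\item There is a filtration $\R=\R^0\supset\R^1\supset\cdots$ with $\bigcap_k\R^k=0$ whose layers are the finite direct sums
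$$\R^k/\R^{k+1}\simeq\bigoplus_{\nu,\ |\alpha|+|\beta|=k}S(\alpha,\nu,\beta)^{\oplus m(\alpha,\nu,\beta)},$$
$$m(\alpha,\nu,\beta)=\dim\Hom_{GL(Q)\times GL(K)}(\Sch_\beta Q\otimes\Sch_\mu Q\otimes\Sch_\nu K,\ \Sch_\alpha Q\otimes\Sch_\lambda P).$$
\item $\R$ is noetherian of Krull dimension $q$, and all its proper quotients have smaller Krull dimension. Its socle is zero, and any two non-zero submodules have non-zero intersection.
\item The submodules of $\R$ form a chain if and only if $q=1$ and $\lambda_1-\lambda_p\leq1$.
\end{enumerate}
\end{theorem}

The Krull dimension is that of Gabriel and Rentschler; it is recalled in Section \ref{proof}. For $\lambda=(-1)$ and $\mu=(t-1)$ we have $A\otimes V=\C[x]$, the admissible subspaces are the ideals, and $x^k$ spans $\tau((k+t),\emptyset,(k))$. This is the theorem of \cite{S}. For $\lambda=\mu=(1,0)$ the adjoint module occurs twice in $\R^2/\R^3$. So in general the submodules come in continuous families, and no discrete list of them exists. For multiples of fundamental weights there is such a list.

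\begin{corollary}\label{scalar}
For all $s,t\in\Z$ and $p,q\geq1$, the lattice of submodules of $L(p\omega_s)\otimes L(-q\omega_t)$ is isomorphic to the lattice of upper sets in $\Par_{\min(p,q)}$.
\end{corollary}

Besides \cite{S}, the closest earlier work is that of Penkov and Zadunaisky \cite{PZ}. They study $L(\xi)\otimes F$ for a weight multiplicity-free module $F$, for instance a Fock module. Under a compatibility condition on $\xi$ and $F$ they find the simple constituents, the linkage between them, and the socle and radical filtrations. For $\R_{\lambda,\mu}$ this is the case $q=1$, where all multiplicities are at most one. For all $p$ and $q$, Kwon \cite[Section 6]{K} decomposed the crystal of $\R_{\lambda,\mu}$ into extremal weight crystals. Part (2) of Theorem \ref{main} is a module counterpart of his decomposition. The main new statements are (1) and (3) for $q\geq2$.

The argument of \cite{S} goes through the abelian envelope of the Deligne category. Ours uses skew Howe duality \cite{H}, which turns the inclusions $\g_J\subset\g_{J'}$ into multiplication by Pl\"ucker coordinates. Submodules then become equivariant sheaves on an orbit closure in a product of Grassmannians. These orbit closures are the configuration varieties of Magyar \cite{M}, who related their coordinate rings to Schur modules. (Sheaves on Grassmannians are also used by Sam and Snowden \cite{SS}, for equivariant modules over polynomial rings in infinitely many variables.) In this way Theorem \ref{sheaves} describes the submodules of every tensor product $L(\xi^1)\otimes\dots\otimes L(\xi^r)$ with bounded weights $\xi^s$, and shows that its finitely generated submodules are noetherian. For $\R_{\lambda,\mu}$ the variety is a product of two Grassmannians, and $Y$ is a slice to its closed orbit.

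In the last section we show that finite level is exactly the range in which a description by coherent sheaves, or by a finitely generated module over a polynomial ring, is possible.

\begin{theorem}\label{infinite}
Let $\xi$ be a non-increasing and $\eta$ a non-decreasing weight, both non-constant. Then $L(\xi)\otimes L(\eta)$ has finite Krull dimension if and only if $\xi$ and $\eta$ are bounded. If both are unbounded, it is not noetherian.
\end{theorem}

We do not decide whether this module is noetherian when exactly one of the two weights is unbounded.

\section{Skew Howe duality and configuration varieties}

\subsection{Matrix coefficients}
Let $C$ be a vector space of dimension $n$, $E=C^*$ and $G=GL(C)=GL(E)$. For a finite set $J\subset\Z$ put $\Lambda_J=\Lambda(\VV_J\otimes C)$. Skew Howe duality \cite{H} and the Peter--Weyl theorem state that
\begin{equation}\label{howe}
\Lambda_J=\bigoplus_{\kappa\in\Par_n,\ \kappa_1\leq|J|}\Sch_{\kappa^T}\VV_J\otimes\Sch_\kappa C,\qquad\quad
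\C[G]=\bigoplus_{\kappa\in\Z^n_+}\Sch_\kappa E\otimes\Sch_\kappa C.
\end{equation}
Left translations act on $\Sch_\kappa E$ and right translations on $\Sch_\kappa C$. The words ``$G$-submodule'' always refer to left translations. Let $R_m\subset\C[G]$ be the sum of the terms with $\kappa\in\Par_n$ and $\kappa_1\leq m$. Note that $\bigcup_mR_m=\C[\End C]$.

In this subsection $V$ is any vector space. For a subspace $N\subset\Lambda_J\otimes V$ let $c_J(N)\subset R_{|J|}\otimes V$ be the span of the functions
$$g\mapsto(\varphi\, g\otimes1)v,\qquad \varphi\in\Lambda_J^*,\quad v\in N.$$

\begin{lemma}\label{coeff}
\begin{enumerate}
\item The map $c_J$ is an isomorphism from the lattice of $\g_J$-submodules of $\Lambda_J\otimes V$ onto the lattice of $G$-submodules of $R_{|J|}\otimes V$. The multiplicity of $\Sch_{\kappa^T}\VV_J$ in a submodule $N$ equals that of $\Sch_\kappa E$ in $c_J(N)$.
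\item For every subspace $N$ we have $c_J(N)=c_J(U(\g_J)N)$.
\item If $J\cap I=\emptyset$, $N\subset\Lambda_J\otimes V$ and $N'\subset\Lambda_I$, then $c_{J\sqcup I}(N\wedge N')=c_J(N)\,c_I(N')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_\kappa\subset\Sch_\kappa C\otimes V$ be the smallest subspaces with $N\subset\bigoplus\Sch_{\kappa^T}\VV_J\otimes N_\kappa$. The modules $\Sch_{\kappa^T}\VV_J$ are simple and pairwise non-isomorphic, so this direct sum is $U(\g_J)N$. By definition $c_J(N)=\bigoplus\Sch_\kappa E\otimes N_\kappa$. This gives (1) and (2). Part (3) holds because the wedge product $\Lambda_J\otimes\Lambda_I\to\Lambda_{J\sqcup I}$ is an isomorphism of $G$-modules.
\end{proof}

\subsection{The modules $M(V)$}
Let $(D_j)_{j\in\Z}$ be a sequence of subspaces of $C$ with finitely many distinct terms. Let $H\subset G$ be a closed subgroup preserving every $D_j$, and let $V$ be a rational $H$-module. The top exterior power of $\bigoplus_{j\in J}u_j\otimes D_j$ is a line $\ell_J\subset\Lambda_J$, on which $H$ acts by the character $\chi_J=\prod_{j\in J}\det_{D_j}$. Let
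$$M_J=(\Lambda_J\otimes V)^{\chi_J}$$
be the $\chi_J$-eigenspace of $H$. Choose a generator $v_J$ of each $\ell_J$. For $J\subset J'$ there is a unique $v\in\ell_{J'\setminus J}$ with $v_J\wedge v=v_{J'}$, and right multiplication by $v$ is an embedding of $\g_J$-modules $M_J\hookrightarrow M_{J'}$. These embeddings are transitive, so we get a $\gl(\infty)$-module
$$M(V)=\varinjlim M_J.$$
For $j\notin J$ the element $e_{j,j}$ acts on $M_J$ by the scalar $\dim D_j$. In particular, $\fsl(\infty)$ and $\gl(\infty)$ have the same submodules in $M(V)$.

\begin{example}\label{products}
Let $\xi^1,\dots,\xi^r$ be bounded weights, shifted so that $0\leq\xi^s\leq n_s$. Take $C=\bigoplus_s\C^{n_s}$, and let $D_j$ be spanned by the first $\xi^s_j$ basis vectors of each summand $\C^{n_s}$. Let $H$ be the product of the upper triangular subgroups of the $GL(n_s)$, and let $V=\C$. For $r=1$ the character $\chi_J$ is the partition with column lengths $\xi^1_j$, $j\in J$. Hence \eqref{howe} gives $M_J=L_J(\xi^1)$, with extremal vector $v_J$. For any $r$, the spaces $M_J$ and, up to non-zero scalars, the embeddings are tensor products over $s$. Therefore $M(\C)\simeq L(\xi^1)\otimes\dots\otimes L(\xi^r)$.
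\end{example}

\subsection{Submodules and sheaves}
Let $\mathcal D$ be the set of subspaces that occur infinitely often among the $D_j$. The set $J_0=\{j\mid D_j\notin\mathcal D\}$ is finite, and in this subsection $J$ and $J'$ always contain it. Define $X$ to be the closure of the $G$-orbit of the point $(D)_{D\in\mathcal D}$ in $\prod_{D\in\mathcal D}\Gr(\dim D,C)$.

For a subspace $D\subset C$ let $B_D\simeq\Lambda^{\dim D}E$ be the span of the Pl\"ucker coordinates of $gD$, regarded as functions of $g\in G$. For $d\in\Z_{\geq0}^{\mathcal D}$ put $B_d=\prod_DB_D^{d_D}\subset\C[G]$. A multihomogeneous polynomial in Pl\"ucker coordinates vanishes on $X$ exactly when its pullback to $G$ vanishes. So $B=\bigoplus_dB_d$ is the multihomogeneous coordinate ring of $X$.

Define $d(J)\in\Z_{\geq0}^{\mathcal D}$ by $d(J)_D=|\{j\in J\mid D_j=D\}|$. Since $c_{\{j\}}(\ell_{\{j\}})=B_{D_j}$, Lemma~\ref{coeff} gives, for $J\subset J'$ and any subspace $N\subset M_J$,
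\begin{equation}\label{mult}
c_{J'}(U(\g_{J'})N)=B_{d(J')-d(J)}\,c_J(N).
\end{equation}
With $H$ acting on $\C[G]$ by right translations, we have $c_J(M_J)=(R_{|J|}\otimes V)^{\chi_J}$. This space depends only on $d=d(J)$; call it $\Gamma_d$. By \eqref{mult}, $\Gamma=\bigoplus_d\Gamma_d$ is a graded $B$-module. Let $\widetilde\Gamma$ be the associated $G$-equivariant quasi-coherent sheaf on $X$.

\begin{theorem}\label{sheaves}
For a submodule $\mathfrak N\subset M(V)$, the space $\Gamma_d(\mathfrak N)=c_J(\mathfrak N\cap M_J)$ depends only on $d=d(J)$. Sending $\mathfrak N$ to the sheaf associated with $\bigoplus_d\Gamma_d(\mathfrak N)$ gives an isomorphism from the lattice of submodules of $M(V)$ onto the lattice of $G$-stable quasi-coherent subsheaves of $\widetilde\Gamma$. Every finitely generated submodule of $M(V)$ is noetherian.
\end{theorem}
\begin{proof}
A submodule is the same as a family of $\g_J$-submodules $N_J\subset M_J$ that is compatible, in the sense that $N_J=N_{J'}\cap M_J$ for $J\subset J'$. Put $d=d(J)$ and $d'=d(J')$. By \eqref{mult}, a $\g_J$-submodule $N\subset M_J$ lies in $N_{J'}$ if and only if $B_{d'-d}\,c_J(N)\subset c_{J'}(N_{J'})$. Hence, by Lemma \ref{coeff}(1), compatibility means that
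\begin{equation}\label{colon}
c_J(N_J)=\{f\in\Gamma_d\mid B_{d'-d}f\subset c_{J'}(N_{J'})\}\qquad\text{for all }J\subset J'.
\end{equation}
Applying this to two sets with the same $d$ and to a set $J'$ containing both, we get the first assertion.

Call a graded submodule $\Gamma'\subset\Gamma$ saturated if, for homogeneous $f\in\Gamma$ and any $e$, the inclusion $B_ef\subset\Gamma'$ implies $f\in\Gamma'$. Every $d'\geq d(J)$ equals $d(J')$ for some $J'\supset J$. So \eqref{colon} identifies compatible families with $G$-stable saturated submodules of $\Gamma$. By the usual correspondence between graded modules and sheaves, saturated submodules are in bijection with quasi-coherent subsheaves $\cF\subset\widetilde\Gamma$. The inverse map sends $\cF$ to the span of those $f\in\Gamma_d$ which define sections of $\cF(d)$. This bijection commutes with $G$, and the second assertion follows.

Any finite subset of $M(V)$ lies in a finite-dimensional $\g_J$-submodule $N$ of some $M_J$. The sheaf associated with $B\,c_J(N)$ is $G$-stable and coherent. The corresponding submodule of $M(V)$ contains $N$, and it is noetherian because coherent sheaves on $X$ are.
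\end{proof}

\section{The double Grassmannian and admissible subspaces}

\subsection{The sheaf $\cV^+$}
Let now $C=C_-\oplus C_+$ with $C_-=P^*$ and $C_+=Q^*$. Put $D_j=C_-$ for $j\leq0$ and $D_j=C_+$ for $j>0$. Take $H=GL(P)\times GL(Q)$, and let $V$ be any finite-dimensional rational $H$-module. Write $\rho$ and $\rho'$ for the actions of the two factors of $H$. The definitions of admissible subspaces and of $(A\otimes V)^+$ apply to this $V$ without change. We use the sets $J_a=\{j\mid-a<j\leq a\}$, for which $d(J_a)=(a,a)$. We write $\lambda+a$ for the result of adding $a$ to all entries of $\lambda$, and $\mu^*=(-\mu_q,\dots,-\mu_1)$.

Simple modules will be recognized as follows. Suppose that a $\gl(\infty)$-module is the increasing union of $\g_{J_a}$-submodules $N_a\simeq L_{J_a}(\xi)$, $a\gg0$, and that $e_{j,j}$ acts on $N_a$ by $\xi_j$ for $j\notin J_a$. Then this module is $L(\xi)$. Indeed, a vector of weight $\xi|_{J_a}$ in $N_a$ has weight $\xi$, so it is extremal in all later terms.

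\begin{lemma}\label{realization}
If $V=\Sch_\lambda P\otimes(\Sch_\mu Q)^*$, then $M(V)\simeq\R_{\lambda,\mu}$ as an $\fsl(\infty)$-module.
\end{lemma}
\begin{proof}
For $J=J_a$ we have
$$M_J=\Hom_{GL(C_-)}\bigl(\Sch_{\lambda+a}C_-,\Lambda(\VV_J\otimes C_-)\bigr)\otimes\Hom_{GL(C_+)}\bigl(\Sch_{\mu^*+a}C_+,\Lambda(\VV_J\otimes C_+)\bigr).$$
Up to non-zero scalars, the embeddings between these spaces are tensor products of embeddings of the factors. For $a\gg0$ the factors are, by \eqref{howe},
$$\Sch_{(\lambda+a)^T}\VV_J=L_J(\omega_\lambda)\qquad\text{and}\qquad\Sch_{(\mu^*+a)^T}\VV_J=L_J(q-\omega_\mu).$$
The element $e_{j,j}$ acts on them by $p$ and $0$ if $j\leq-a$, and by $0$ and $q$ if $j>a$. So their limits are $L(\omega_\lambda)$ and $L(q-\omega_\mu)$.
\end{proof}

The variety $X$ is now $\Gr^p(E)\times\Gr^q(E)$, where $\Gr^k(E)$ parametrizes $k$-dimensional quotients of $E$. Its points are pairs of surjections $\phi:E\to P$, $\psi:E\to Q$ modulo $H$. The open orbit $G/H$ consists of the pairs for which $E\to P\oplus Q$ is bijective. Let $\cV$ be the vector bundle whose sections are the $H$-equivariant $V$-valued functions of $(\phi,\psi)$. The module $(\det P)^a\otimes(\det Q)^b$ gives the bundle $\mathcal O(a,b)$.

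Transposition identifies $\End C$ with the space of all pairs of linear maps $(\phi,\psi)$. The pairs in which one of the maps is not surjective form a subset of codimension at least two. Therefore
$$H^0(X,\cV(a,b))=(\C[\End C]\otimes V)^{\chi_J}\qquad\text{if }d(J)=(a,b),$$
and so
\begin{equation}\label{trunc}
\Gamma_{(a,b)}\text{ is the sum of all }\Sch_\kappa E\subset H^0(X,\cV(a,b))\text{ with }\kappa_1\leq a+b.
\end{equation}
Thus $\cV^+:=\widetilde\Gamma$ is a coherent subsheaf of $\cV$. Apply Serre's theorem to the very ample bundle $\mathcal O(1,1)$. If a submodule $\mathfrak N\subset M(V)$ corresponds to $\cF\subset\cV^+$, we obtain
\begin{equation}\label{serre}
c_{J_a}(\mathfrak N\cap M_{J_a})=H^0(X,\cF(a,a))\qquad\text{for }a\gg0.
\end{equation}

\subsection{Restriction to a slice}
Choose an isomorphism $E\simeq P\oplus W=Q\oplus K\oplus W$, and let $\phi_0:E\to P$ be the projection. Write maps $E\to Q$ as rows of three blocks, and put $\psi_x=(1,0,x)$ for $x\in Y$. The map $x\mapsto(\phi_0,\psi_x)$ embeds $Y$ in $X$ and identifies the sections of $\cV|_Y$ with $A\otimes V$.

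\begin{proposition}\label{slice}
Restriction to $Y$ is an isomorphism from the lattice of $G$-stable coherent subsheaves of $\cV$ onto the lattice of admissible subspaces of $A\otimes V$.
\end{proposition}
\begin{proof}
Let $G_W\subset G$ be the stabilizer of $W$, with Lie algebra
$$\mathfrak p=\Lie G_0\oplus\Hom(K,Q)\oplus\Hom(Q,K)\oplus\Hom(P,W).$$
Since $X=G\times^{G_W}\Gr^q(E)$, it is enough to classify $G_W$-stable subsheaves of the restriction of $\cV$ to the fibre $\Gr^q(E)$ over $\phi_0$. We denote this restriction again by $\cV$. Its sections are functions $F(\psi)$ with $F(h\psi)=\rho'(h)F(\psi)$ for $h\in GL(Q)$. Elements $g\in G_W$ and $\sigma\in\mathfrak p$ act by
\begin{equation}\label{action}
(gF)(\psi)=\rho(\bar g)F(\psi g),\qquad(\sigma F)(\psi)=\rho(\bar\sigma)F(\psi)+dF_\psi(\psi\sigma),
\end{equation}
where the bar denotes the induced operator on $E/W=P$.

We first pass to the open cell $\Omega=\{(1,z,x)\mid z\in\Hom(K,Q),\ x\in Y\}$. A Borel subgroup preserving $W$ and $K\oplus W$ lies in $G_W$, and its only fixed point in $\Gr^q(E)$ is $\psi_0\in\Omega$. By the Borel fixed point theorem the complement of $G_W\Omega$ is empty. Hence a $G_W$-stable subsheaf is determined by its restriction to $\Omega$, which is $\mathfrak p$-stable. Conversely, take a $\mathfrak p$-stable coherent subsheaf of $\cV|_\Omega$, and let $\cF$ consist of the local sections of $\cV$ whose restrictions to $\Omega$ lie in it. Then $\cF$ is coherent and $\mathfrak p$-stable. For $m\gg0$ the sheaf $\cF(m)$ is generated by its global sections, and these form a $\mathfrak p$-stable subspace of the rational $G_W$-module $H^0(\cV(m))$. As $G_W$ is connected, $\cF$ is $G_W$-stable. It remains to classify the $\mathfrak p$-stable $\C[\Omega]$-submodules of $H^0(\Omega,\cV)=\C[z]\otimes A\otimes V$.

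Let $r(F)\in A\otimes V$ be the restriction of $F$ to $z=0$. The elements $t_z=1+z$, $z\in\Hom(K,Q)$, form a subgroup $\Theta\subset G_W$ preserving $\Omega$, and
$$r(t_zF)(x)=\rho(\bar t_z)F(1,z,x).$$
Thus $F\mapsto(z\mapsto r(t_zF))$ is a $\C[\Omega]$-linear automorphism of $\C[z]\otimes A\otimes V$. It turns the action of $\Theta$ into translation in $z$. A translation-stable $\C[\Omega]$-submodule is stable under the Weyl algebra in the variables $z$, so it equals $\C[z]\otimes N$ for an $A$-submodule $N\subset A\otimes V$. Consequently the $\Theta$-stable submodules of $H^0(\Omega,\cV)$ are exactly
\begin{equation}\label{hat}
\widehat N=\{F\mid r(tF)\in N\text{ for all }t\in\Theta\}\simeq\C[z]\otimes N,
\end{equation}
and $r(\widehat N)=N$. Every $\mathfrak p$-stable submodule is of this form. Since $\Theta$ normalizes $\mathfrak p$, the module $\widehat N$ is $\mathfrak p$-stable if and only if $r(\sigma F)\in N$ for all $\sigma\in\mathfrak p$ and $F\in\widehat N$.

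We check this condition on each summand of $\mathfrak p$, using \eqref{action} and writing $f=r(F)$. For $\sigma\in\Hom(K,Q)=\Lie\Theta$ it always holds. For $\sigma\in\Lie G_0$ we have $r(\sigma F)=\sigma f$, so it says that $N$ is $G_0$-stable. For $\sigma\in\Hom(Q,K)$ we have $\psi_x\sigma=0$, so $r(\sigma F)=\rho(\sigma)f$. Finally let $y\in\Hom(P,W)$. Choose a basis $\{\sigma_k\}$ of $\Hom(P,Q)=\gl(Q)\oplus\Hom(K,Q)\subset\mathfrak p$ and write $xy=\sum a_k(x)\sigma_k$ with $a_k\in A$. Then $\bar y=0$ and $\psi_xy=\sum a_k(x)\psi_x\sigma_k$. Hence
$$r(yF)=\sum_ka_k\bigl(r(\sigma_kF)-\rho(\sigma_k)f\bigr)=\sum_ka_k\,r(\sigma_kF)-\Delta_yf.$$
If $N$ is $G_0$-stable, the last sum lies in $N$, and the condition becomes $\Delta_yN\subset N$. So $\widehat N$ is $\mathfrak p$-stable exactly when $N$ is admissible.
\end{proof}

\subsection{Simple subquotients}
The subgroup $\{(s^{-1},1,s)\}$ of the centre of $G_0$ defines a grading of $A\otimes V$ in which $\tau(\alpha,\nu,\beta)$ has degree $|\alpha|+|\beta|$, the sum of all entries of $\alpha$ and $\beta$. The grading is bounded below and has finite-dimensional components. Admissible subspaces are graded. The linear functions on $Y$, the operators in $\rho(\Hom(Q,K))$ and the $\Delta_y$ are sums of operators of degrees $1$ and $2$. Hence the part of degree $\geq k$ of an admissible subspace is admissible, and these operators vanish on the layers of the resulting filtration. In particular, if $N_1\subset N_2$ are admissible, then every simple $G_0$-summand of $N_2/N_1$ is isomorphic to $N/N'$ for some admissible $N_1\subset N'\subset N\subset N_2$.

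\begin{lemma}\label{BW}
Let $N'\subset N$ be admissible subspaces with $N/N'\simeq\tau(\alpha,\nu,\beta)$, and let $\cF'\subset\cF$ be the corresponding subsheaves of $\cV$. Then for $a\gg0$
$$H^0(X,\cF(a,a))/H^0(X,\cF'(a,a))\simeq\Sch_\kappa E,\qquad\kappa=(\alpha^*+2a,\ \nu+a,\ \beta).$$
\end{lemma}
\begin{proof}
Let $Z\subset X$ be the closed orbit. It is the variety of flags of quotients $E\to\mathcal P\to\mathcal Q$, and it meets $\Omega$ in $\{x=0\}$. The linear functions on $Y$ annihilate $N/N'$. By \eqref{hat}, $\cF/\cF'$ is therefore a homogeneous vector bundle on $Z$ whose fibre at $(\phi_0,\psi_0)$ is $N/N'$ as a $G_0$-module. The group $G_0$ is a Levi subgroup of the stabilizer of this point and acts irreducibly on the fibre. Thus
$$\cF/\cF'\simeq\Sch_\alpha\mathcal Q^*\otimes\Sch_\nu\ker(\mathcal P\to\mathcal Q)\otimes\Sch_\beta\ker(E\to\mathcal P).$$
Twist by $(\det\mathcal P\otimes\det\mathcal Q)^a$ and apply Serre vanishing and the Borel--Weil theorem.
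\end{proof}

\begin{lemma}\label{plus}
The admissible subspace corresponding to $\cV^+$ is $(A\otimes V)^+$.
\end{lemma}
\begin{proof}
Denote this admissible subspace by $N^+$, and note that $\kappa_1=2a-\alpha_q$ in Lemma \ref{BW}. If $\tau(\alpha,\nu,\beta)$ occurs in $N^+$, then for $a\gg0$ the module $\Sch_\kappa E$ occurs in $H^0(X,\cV^+(a,a))=\Gamma_{(a,a)}$. By \eqref{trunc}, $\alpha_q\geq0$. If $\tau(\alpha,\nu,\beta)$ occurs in $(A\otimes V)/N^+$, then $\Sch_\kappa E$ occurs in $H^0(X,\cV(a,a))/\Gamma_{(a,a)}$, and \eqref{trunc} gives $\alpha_q<0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $V=\Sch_\lambda P\otimes(\Sch_\mu Q)^*$.

\subsection{The lattice and the filtration}
Lemma \ref{realization}, Theorem \ref{sheaves}, Proposition \ref{slice} and Lemma \ref{plus} together give the isomorphism $N\mapsto\R(N)$. Suppose that $N/N'\simeq\tau(\alpha,\nu,\beta)$, and let $J=J_a$ with $a\gg0$. By \eqref{serre} and Lemmas \ref{BW} and \ref{coeff}(1),
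$$(\R(N)\cap M_J)/(\R(N')\cap M_J)\simeq\Sch_{\kappa^T}\VV_J,\qquad\kappa=(\alpha^*+2a,\ \nu+a,\ \beta).$$
The column lengths of $\kappa$ are
$$\kappa^T_{a+j}=q+(\omega_\nu)_j+\beta^T_{a+j}-\alpha^T_{a+1-j},\qquad j\in J.$$
If $\xi$ is the weight in \eqref{simple}, these numbers are a permutation of the $q+\xi_j$, $j\in J$. For $j\notin J$ we have $q+\xi_j=\dim D_j$. Hence $\R(N)/\R(N')\simeq L(q+\xi)$, which proves (1).

Let $\R^k$ correspond to the part of $(A\otimes V)^+$ of degree $\geq k$. An isomorphism of complete lattices preserves all intersections, so $\bigcap_k\R^k=0$. Adding any $G_0$-submodule of degree $k$ to the part of degree $\geq k+1$ gives an admissible subspace. So by (1), a decomposition of the degree $k$ component into modules $\tau(\alpha,\nu,\beta)$ gives a decomposition of $\R^k/\R^{k+1}$ into modules $S(\alpha,\nu,\beta)$. By the Cauchy formula
$$A=\bigoplus_{\beta\in\Par_q}A_\beta,\qquad A_\beta=\Sch_\beta Q^*\otimes\Sch_\beta W,$$
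the multiplicity of $\tau(\alpha,\nu,\beta)$ in $A\otimes V$ is $m(\alpha,\nu,\beta)$. This proves (2).

\subsection{Krull dimension}
A lattice has deviation $-1$ if it has one element. For $r\geq0$ it has deviation $\leq r$ if, in every decreasing sequence, all but finitely many of the intervals between consecutive terms have deviation $\leq r-1$. The Krull dimension of a module is the deviation of its lattice of submodules. We use two standard facts, see \cite[Chapter 6]{MR}. If one lattice embeds in another as an ordered set, its deviation is at most that of the other. For a finitely generated module over a finitely generated commutative algebra, the Krull dimension is the dimension of the support.

For an ordered set $\Pi$ let $\Up(\Pi)$ be the lattice of its upper sets, including the empty one.

\begin{lemma}\label{dev}
The lattice $\Up(\Par_r)$ does not have deviation $\leq r-1$.
\end{lemma}
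\begin{proof}
For $r=0$ it has two elements. For $r>0$ the upper sets $\{\beta\mid\beta_r\geq k\}$, $k\geq0$, form a decreasing sequence all of whose intervals are isomorphic to $\Up(\Par_{r-1})$. Use induction.
\end{proof}

We now prove (3). By (1), $\R$ is noetherian, because $A\otimes V$ is a noetherian $A$-module. Let $\delta\in A$ be the determinant of $x$ in some bases. For $m\gg0$ the module $(\det Q^*)^m\otimes V$ is a polynomial representation of $GL(Q^*)$, so $\delta^mA\otimes V\subset(A\otimes V)^+$. For $\Sigma\in\Up(\Par_q)$ the space $I_\Sigma=\bigoplus_{\beta\in\Sigma}A_\beta$ is a $G_0$-stable ideal by the Pieri rule. The subspaces $\delta^mI_\Sigma\otimes V$ are admissible, and therefore
\begin{equation}\label{embed}
\Up(\Par_q)\text{ embeds in the lattice of submodules of }\R.
\end{equation}
By Lemma \ref{dev}, the Krull dimension of $\R$ is not less than $q$.

Let $U_0$ be a maximal unipotent subgroup of $G_0$. By the Cauchy formula, $A^{U_0}$ is a polynomial ring in $q$ minors of $x$, one of each size, the last being $\delta$. The $A^{U_0}$-module $(A\otimes V)^{U_0}$ is finitely generated. Indeed, it equals $(A\otimes V\otimes\C[G_0/U_0])^{G_0}$, and Hilbert's finiteness theorem applies. The map $N\mapsto N^{U_0}$ embeds the lattice of admissible subspaces in the lattice of $A^{U_0}$-submodules of $(A\otimes V)^{U_0}$. So the Krull dimension of $\R$ is exactly $q$.

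Let $N\neq0$ be admissible. The corresponding subsheaf of the bundle $\cV$ is non-zero on the open orbit $G/H$. It coincides with $\cV$ there, since $V$ is a simple $H$-module. The open orbit meets $Y$ in $\{\delta\neq0\}$, so $N\supset\delta^mA\otimes V$ for some $m$. Consequently any two non-zero submodules intersect. Moreover $(A\otimes V)^{U_0}/N^{U_0}$ is annihilated by $\delta^m$, so every proper quotient of $\R$ has Krull dimension at most $q-1$. Finally $\delta N$ is admissible and $0\neq\delta N\neq N$, so the socle is zero.

\subsection{Uniserial modules}
If $q\geq2$, the partitions $(2)$ and $(1,1)$ are incomparable in $\Par_q$. By \eqref{embed} the submodules of $\R$ do not form a chain.

Let $q=1$, so that $A=\C[x]$. As a $GL(K)$-module, $V=\bigoplus_\nu V_\nu$, where $V_\nu\simeq\Sch_\nu K$ and $\nu$ runs over the box $\lambda_i\geq\nu_i\geq\lambda_{i+1}$, $1\leq i<p$. The spaces $x^kV_\nu$ are pairwise non-isomorphic simple $G_0$-modules, and they lie in $(A\otimes V)^+$ for large $k$. Let $\varepsilon_i$ be the standard basis of $\Z^{p-1}$, and put $V_\nu=0$ outside the box. The Gelfand--Tsetlin formulas \cite[Section 2]{Mo} give
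$$\rho(\Hom(Q,K))V_\nu=\bigoplus_iV_{\nu+\varepsilon_i},\qquad\rho(\Hom(K,Q))V_\nu=\bigoplus_iV_{\nu-\varepsilon_i}.$$
The operators $\Delta_y$ span $x\rho(\gl(Q))+x\rho(\Hom(K,Q))$, and $\rho(\gl(Q))$ acts on each $V_\nu$ by scalars. So admissible subspaces correspond to sets of pairs $(\nu,k)$ closed under passing from $(\nu,k)$ to $(\nu,k+1)$, $(\nu+\varepsilon_i,k)$ and $(\nu-\varepsilon_i,k+1)$ within the box. These are the upper sets for the order
$$(\nu,k)\leq(\nu',k')\iff k'-k\geq\sum_i\max(\nu_i-\nu'_i,0);$$
compare the linkage order in \cite[Theorem A]{PZ}. If $\lambda_1-\lambda_p\leq1$, the box has one or two points and the order is total. Otherwise the box contains either $\nu+\varepsilon_i$ and $\nu+\varepsilon_j$ with $i\neq j$, or $\nu$ and $\nu+2\varepsilon_i$. In the first case $(\nu+\varepsilon_i,k)$ and $(\nu+\varepsilon_j,k)$ are incomparable for all $k$. In the second case so are $(\nu+2\varepsilon_i,k)$ and $(\nu,k+1)$. This proves (4) and completes the proof of Theorem \ref{main}.

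\begin{proof}[Proof of Corollary \ref{scalar}]
Assume $p\geq q$. Here $V$ is one-dimensional, $\rho(\Hom(Q,K))=0$, and $\Delta_y$ is multiplication by $s\operatorname{tr}(xy)\in A$. So the admissible subspaces are the $G_0$-stable ideals of $A$. De Concini, Eisenbud and Procesi \cite[Section 4]{DEP} proved that $A\cdot A_\beta=\bigoplus_{\beta'\supset\beta}A_{\beta'}$. Hence these ideals are exactly the $I_\Sigma$. The summand $A_\beta\otimes V$ has $\alpha=\beta+(t-s)$, so it lies in $(A\otimes V)^+$ if and only if $\beta_q\geq s-t$. The set of such $\beta$ is isomorphic to $\Par_q$ as an ordered set.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main}(1) applies to $M(V)$ for every finite-dimensional $H$-module $V$, and it is compatible with inclusions $V'\subset V$. Taking unions, we see that (1) holds for every rational $H$-module. A tensor product of $p$ Fock modules and $q$ dual Fock modules is a direct sum of modules $\R_{\lambda,\mu}$, so it has the form $M(V)$. Thus its submodules are also classified by admissible subspaces.
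\end{remark}

\section{Weights of infinite level}

Let $\xi$ and $\eta$ be as in Theorem \ref{infinite}, and put
$$M=L(\xi)\otimes L(\eta),\qquad M_J=L_J(\xi)\otimes L_J(\eta),\qquad\zeta=\xi+\eta.$$
Call a weight $\gamma$ a \emph{type} of $M_J$ if $\gamma=\zeta$ outside $J$ and $L_J(\gamma)$ occurs in $M_J$. To a type we attach the function
$$h_\gamma(m)=\sum_j\bigl(\max(\gamma_j-m,0)-\max(\zeta_j-m,0)\bigr),\qquad m\in\Z.$$
Let $\Pi$ be the set of all these functions, for all $J$, ordered pointwise. For two types of the same $M_J$, the inequality $h_\gamma\leq h_{\gamma'}$ says that the highest weight of $L_J(\gamma')$ dominates that of $L_J(\gamma)$.

\begin{lemma}\label{types}
Let $J$ and $I$ be disjoint finite sets, and $J'=J\sqcup I$.
\begin{enumerate}
\item If $\zeta+\epsilon$ is a type of $M_J$ and $\zeta+\epsilon'$ is a type of $M_I$, then $\zeta+\epsilon+\epsilon'$ is a type of $M_{J'}$.
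\item Let $\gamma$ be a type of $M_J$, and let $N\subset M_J$ be a submodule isomorphic to $L_J(\gamma)^{\oplus m}$. Then $U(\g_{J'})N$ is a direct sum of exactly $m$ copies of $L_{J'}(\gamma)$ and of modules $L_{J'}(\gamma')$ with $h_{\gamma'}>h_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the values of $\xi$ and $\eta$ on $J'$ matter, and adding constants to them only shifts the argument of the functions $h_\gamma$. So we may use the realization of Example \ref{products}. Under $c_J$ the module $L_J(\gamma)$ corresponds to $\Sch_\kappa E$, where $\kappa$ has column lengths $\gamma_j$, $j\in J$. Adding two partitions amounts to joining their lists of columns.

Part (1) is now the usual semigroup argument for Littlewood--Richardson coefficients. We have $M_J\wedge M_I\subset M_{J'}$, so $c_J(M_J)c_I(M_I)\subset c_{J'}(M_{J'})$. In the domain $\C[G]$, a product of highest weight vectors is a non-zero highest weight vector.

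For (2), Lemma \ref{coeff} shows that $c_{J'}(U(\g_{J'})N)=c_J(N)\prod_{j\in I}B_{D_j}$. This is a quotient of
$$(\Sch_\kappa E)^{\oplus m}\otimes\bigotimes_{j\in I}\Lambda^{\zeta_j}E.$$
The Cartan component occurs in this tensor product $m$ times and corresponds to $L_{J'}(\gamma)$. All $m$ copies survive in the quotient, since multiplication by the product of the highest weight vectors of the $B_{D_j}$ is injective. All other components are strictly lower in the dominance order, and conjugation of partitions reverses that order.
\end{proof}

For $\Sigma\in\Up(\Pi)$ let $M_J^\Sigma\subset M_J$ be the sum of the submodules $L_J(\gamma)$ with $h_\gamma\in\Sigma$. By Lemma \ref{types}(2), $M_{J'}^\Sigma\cap M_J=M_J^\Sigma$ for $J\subset J'$. Hence $M^\Sigma=\bigcup_JM_J^\Sigma$ is a submodule, and $\Sigma\mapsto M^\Sigma$ embeds $\Up(\Pi)$ in the lattice of submodules of $M$.

Call a pair $\{i,j\}$ \emph{active} if $\xi_i\neq\xi_j$ and $\eta_i\neq\eta_j$. All pairs with $i\ll0\ll j$ are active. If $\{i,j\}$ is active and $\zeta_i\geq\zeta_j$, then $\zeta+\theta_i-\theta_j$ is a type of $M_{\{i,j\}}$ by the Clebsch--Gordan rule. Its function, which we denote by $h_{\{i,j\}}$, is the characteristic function of the interval $[\zeta_j,\zeta_i]$. By Lemma \ref{types}(1), the sum of the functions $h_{\{i,j\}}$ over finitely many disjoint active pairs belongs to $\Pi$.

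\begin{proof}[Proof of Theorem \ref{infinite}]
If $\xi$ and $\eta$ are bounded, apply Theorem \ref{main}(3). Assume that at least one of them is unbounded.

Suppose first that there is an infinite set $I\subset\Z$ on which $\xi$ is injective and $\zeta$ has a constant value $s$. For finite $J\subset I$ with $|J|\geq2$ we have $M_J=\End L_J(\xi)\otimes\det^s$. By the Pieri rule, $\fsl(\VV_J)\otimes\det^s$ occurs in $M_J$ with multiplicity
$$\dim\End_{\g_J}(L_J(\xi)\otimes\VV_J)-1=|J|-1.$$
The corresponding $h\in\Pi$ is the characteristic function of $\{s\}$, whatever $J$ is. By Lemma~\ref{types}(2), these $|J|-1$ copies generate a direct sum of $|J|-1$ simple modules in $M^{\geq h}/M^{>h}$. So $M$ has a semisimple subquotient of infinite length, and is not noetherian. Its lattice of submodules contains the lattice of all subsets of a countable set, hence every $\Up(\Par_r)$. By Lemma \ref{dev}, $M$ does not have finite Krull dimension.

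Suppose now that no such $I$ exists. Then $\zeta$ is unbounded, so it is strictly monotone along a sequence $i_1,i_2,\dots$ tending to one end of $\Z$. Given $r$, fix distinct $j_1,\dots,j_r$ far towards the other end. After dropping finitely many $i_k$, we may assume that all pairs $\{i_k,j_l\}$ are active and all differences $\zeta_{i_k}-\zeta_{j_l}$ have the same sign. For $k_1<\dots<k_r$ the function $\sum_lh_{\{i_{k_l},j_l\}}$ lies in $\Pi$. The pointwise order on these functions is the componentwise order on the tuples $(k_1,\dots,k_r)$. Thus $\Pi$ contains a copy of $\Par_r$, and taking upward closures embeds $\Up(\Par_r)$ in $\Up(\Pi)$. As $r$ is arbitrary, $M$ again does not have finite Krull dimension.

It remains to show that in this second case $M$ is not noetherian when both weights are unbounded. If they are unbounded at a common end of $\Z$, choose an infinite set on which both are injective. There $\zeta$ takes each value only finitely often, so it is strictly monotone along a sequence in this set, and any two terms of the sequence form an active pair. Otherwise $\xi$ is unbounded only at one end and $\eta$ only at the other. Then $\zeta$ tends to $+\infty$ at both ends or to $-\infty$ at both ends. In either situation there are infinitely many active pairs whose functions $h_{\{i,j\}}$ have pairwise disjoint supports. These functions form an infinite antichain in $\Pi$, so $\Up(\Pi)$ contains a strictly increasing infinite chain.
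\end{proof}

\end{document}
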